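\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathfrak M}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Reg}{\mathcal R}

\begin{document}
\title[A short proof of the precise trace theorem]{A short proof of the precise boundary trace theorem for the equation $\Delta u=u^q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35J60, 35J67; Secondary 31B15, 31C15}
\keywords{Nonlinear elliptic equations, boundary trace, Bessel capacities, fine topology}

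\begin{abstract}
Marcus and V\'eron showed that, for $q\ge (N+1)/(N-1)$, the $\sigma$-moderate solutions of $\Delta u=u^q$ in a bounded $C^2$ domain are classified by their precise boundary traces, and that these traces are exactly the $q$-perfect measures. We give a short proof, which does not use capacitary estimates of maximal solutions. It starts from a concave maximization problem on an interior subdomain. This shows directly that every positive solution is $\sigma$-moderate, so that the proof also yields Marcus's theorem on uniqueness among all positive solutions.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the boundary behavior of positive solutions of
\begin{equation}\label{eq}
-\Delta u+u^q=0
\end{equation}
in a bounded domain $\Omega\subset\mathbb R^N$, $N\ge2$, of class $C^2$. Here `positive' means nonnegative; the zero solution will correspond to the zero trace.

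For $1<q<q_c=(N+1)/(N-1)$, the solutions are classified by a trace defined in the Euclidean topology \cite{MV1}. For $q\ge q_c$, which we assume from now on, Le Gall found that this trace does not determine the solution. Dynkin and Kuznetsov \cite{DK,Ku} then introduced a fine trace, which classifies the $\sigma$-moderate solutions when $q\le2$. Marcus and V\'eron \cite{MV4} defined the precise trace and solved the boundary value problem, in the class of $\sigma$-moderate solutions, for all $q\ge q_c$. Their proof rests on the two-sided capacitary estimates of \cite{MV3} and on a calculus of restrictions of solutions to finely closed sets. That all positive solutions are $\sigma$-moderate was proved by Mselati \cite{Ms} for $q=2$, by Dynkin \cite{Dy} for $q\le2$ and by Marcus \cite{Ma} in general. The last proof builds on \cite{MV4} and on Ancona's theory of Schr\"odinger operators; see also \cite{AM}.

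We proceed in the opposite order. We first prove that every positive solution is $\sigma$-moderate, and then read off the trace from the moderate solutions lying below it.

\medskip\noindent\textit{Notation 1.1.}
\begin{description}
\item[a] $\Sigma=\partial\Omega$, $\rho=\dist(\cdot,\Sigma)$, $\Omega'_\beta=\{x\in\Omega:\rho(x)>\beta\}$, $\Sigma_\beta=\partial\Omega'_\beta$ and $p=q'=q/(q-1)$.
\item[b] Let $\mathbf n$ be the inner unit normal. For small $\beta_0$, points with $\rho<\beta_0$ are written $(t,y)=y+t\mathbf n(y)$, $y\in\Sigma$. For $Q\subset\Sigma$ put $\Sigma_\beta(Q)=\{\beta\}\times Q$ and $\Omega(Q)=(0,\beta_0)\times Q$.
\item[c] $\Cp$ is the Bessel capacity $C_{2/q,q'}$ on $\Sigma$. Its fine topology is the \emph{$q$-topology}, with closure $\tilde A$ and interior $A^\diamond$. Sets of capacity zero are \emph{null}, and q.e.\ means outside a null set. A positive measure is \emph{diffuse} if it vanishes on null sets, and $\M$ is the set of finite diffuse measures.
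\item[d] $u^Q_\beta$ is the solution of \eqref{eq} in $\Omega'_\beta$ with boundary data $u\chi_{\Sigma_\beta(Q)}$.
\end{description}

A positive solution is \emph{moderate} if it has a harmonic majorant, and \emph{$\sigma$-moderate} if it is an increasing limit of moderate solutions. The moderate solutions are the solutions $u_\mu$ with boundary data $\mu\in\M$, and one writes $\tr u_\mu=\mu$. For a diffuse measure $\lambda$, finite or not, we put
\begin{equation}\label{reg}
\bar\lambda(E)=\inf\{\lambda(Q):E\subset Q,\ Q\text{ $q$-open}\}.
\end{equation}

The four theorems below are Theorems 1.1--1.4 of \cite{MV4}, the last one in the stronger form due to \cite{Ma}. The first two define the trace.

\begin{theorem}\label{A}
Let $u$ be a positive solution and $\xi\in\Sigma$. Exactly one of the following holds as $\beta\to0$.

{\rm(a)} $\int_{\Sigma_\beta(Q)}u\,dS\to\infty$ for every $q$-open set $Q\ni\xi$.

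{\rm(b)} $\int_{\Sigma_\beta(Q)}u\,dS$ has a finite limit for some $q$-open set $Q\ni\xi$.

\noindent Moreover, {\rm(a)} holds if and only if $\int_{\Omega(Q)}u^q\rho\,dx=\infty$ for every $q$-open $Q\ni\xi$.
\end{theorem}

The points satisfying (b) form the \emph{regular set} $\Reg(u)$; the others are \emph{singular}.

\begin{theorem}\label{B}
The set $\Reg(u)$ is $q$-open and carries a unique diffuse measure $\mu_\Reg$ with the following property. For each $\xi\in\Reg(u)$ there are a $q$-open set $Q\ni\xi$ and a moderate solution $w$ such that
\[
\tilde Q\subset\Reg(u),\quad \mu_\Reg(\tilde Q)<\infty,\quad u_\beta^Q\to w\text{ locally uniformly},\quad (\tr w)\chi_Q=\mu_\Reg\chi_Q .
\]
The measure $\bar\mu_\Reg$ has the same property and is outer regular in the $q$-topology.
\end{theorem}

The \emph{precise trace} $\tr u$ is given by $(\tr u)(E)=\bar\mu_\Reg(E)$ if $E\subset\Reg(u)$, and $(\tr u)(E)=\infty$ otherwise. A positive Borel measure $\nu$ is \emph{$q$-perfect} if it is outer regular in the $q$-topology and $\nu(Q\setminus A)=\nu(Q)$ whenever $Q$ is $q$-open and $A$ is a null Borel set.

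For a $q$-closed set $F$, the \emph{maximal solution} $U_F$ is the supremum of the positive solutions that vanish continuously on $\Sigma$ outside some compact subset of $F$. The largest solution below $u+v$ is denoted by $u\oplus v$.

\begin{theorem}\label{C}
A positive Borel measure $\nu$ on $\Sigma$ is the precise trace of a positive solution if and only if it is $q$-perfect. In this case $U=v\oplus U_F$ has trace $\nu$, where
\[
\mathcal F_\nu=\{Q\text{ $q$-open}:\nu(Q)<\infty\},\qquad
v=\sup_{Q\in\mathcal F_\nu}u_{\nu\chi_Q},\qquad F=\Sigma\setminus\bigcup_{Q\in\mathcal F_\nu}Q .
\]
\end{theorem}

\begin{theorem}\label{D}
The solution $U$ is $\sigma$-moderate and is the only positive solution with trace $\nu$. In particular it is the maximal one. More generally, $u_1\le u_2$ if and only if $\tr u_1\le\tr u_2$.
\end{theorem}

No result of \cite{MV3,MV4,Ma} enters the proofs. Besides classical elliptic theory, we quote basic facts on Bessel capacities \cite{AH}, the theory of \eqref{eq} with \emph{finite} measure data \cite{MV2,MV5}, and a boundary Harnack inequality for harmonic functions \cite{DS}. These are stated where they are needed.

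The main step is Lemma~\ref{minorant}, which we believe to be a new route to $\sigma$-moderateness. Several devices are borrowed. The gradient estimate follows Hedberg's method \cite{He}, and the smooth truncation of potentials goes back to Maz'ya and Adams \cite[Sec.~3.3]{AH}. Test functions raised to the power $2q'$ come from \cite{BP,MV2}. The passage from comparability to equality by convexity has predecessors in \cite{MV1,MV3,Ms}. The linearized operator in Proposition~\ref{compare} is the one behind the fine trace \cite{DK}, and an operator of the same kind is central in \cite{Ma}. Analogues of Lemma~\ref{cutoff} and of \eqref{reg} are known for first order capacities \cite{KM,DM}.

The paper is organized as follows.

\noindent\emph{Section 2} proves the gradient estimate and uses it to construct cut-off functions for the $q$-topology.

\noindent\emph{Section 3} shows that all positive solutions are $\sigma$-moderate.

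\noindent\emph{Section 4} localizes Green's formula to $q$-open sets.

\noindent\emph{Section 5} identifies the trace and proves Theorems~\ref{A}--\ref{D}.

\section{Potentials and the $q$-fine topology}
\subsection{A gradient estimate}\label{grad}
In this subsection $D$ is $\Omega$ or one of the domains $\Omega'_\beta$, $\beta<\beta_0$, and $\delta=\dist(\cdot,\partial D)$. These domains satisfy the interior and exterior ball conditions with a common radius. The constants implied by $\lesssim$ and $\approx$ depend only on $\Omega$ and $q$.

Let $G,P$ be the Green and Poisson kernels of $D$, and $\GG,\PP$ the corresponding operators. It is classical \cite{Wi,CZ} that
\begin{equation}\label{green}
\begin{gathered}
G(x,z)\lesssim\frac{\delta(x)\min\{|x-z|,\delta(z)\}}{|x-z|^N},\\
|\nabla_xG(x,z)|\lesssim|x-z|^{1-N},\qquad P(z,y)\approx\frac{\delta(z)}{|z-y|^N},
\end{gathered}
\end{equation}
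and that the first estimate is two-sided when $|x-z|\ge\delta(z)/2$. We also need the following rescaled form of \cite[Theorem 1.1]{DS}. If $y\in\partial D$, $r\le r_0(\Omega)$, and $h_1,h_2>0$ are harmonic in $D\cap B_r(y)$ and vanish on $\partial D\cap B_r(y)$, then
\begin{equation}\label{bhp}
|\nabla(h_1/h_2)|\lesssim r^{-1}h_1/h_2\quad\text{in }D\cap B_{r/4}(y).
\end{equation}

Given $x_0\in D$, put
\[
t_0=\delta(x_0),\quad B=B_{t_0/2}(x_0),\quad\theta=\chi_B/|B|,\quad\varphi=\GG[\theta],\quad d(x)=t_0+|x-x_0| .
\]
By \eqref{green},
\begin{equation}\label{phi}
\varphi\approx t_0\,\delta\,d^{-N},\qquad|\nabla\varphi|\lesssim\varphi/\delta,\qquad\theta\lesssim\varphi/d^2 .
\end{equation}
On $\partial D$ let $m=|\partial_{\mathbf n}\varphi|=P(x_0,\cdot)$ and $d\omega=m\,dS$. We write $L^s_\varphi=L^s(D,\varphi\,dx)$, with norm $\|\cdot\|_s$. For $k\in L^p_\varphi$ define on $\bar D$
\[
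H_k(x)=\int_D\K(x,z)k(z)\,dz,\qquad
\K(x,z)=\begin{cases}G(x,z)\varphi(z)/\varphi(x),&x\in D,\\ P(z,x)\varphi(z)/m(x),&x\in\partial D.\end{cases}
\]
Thus $\varphi H_k=\GG[k\varphi]$ in $D$. If $k$ is bounded, then $H_k\in C(\bar D)$.

\begin{lemma}\label{hedberg}
For $0\le k\in L^p_\varphi$ there is a function $k^*\ge k$, bounded if $k$ is, such that
\[
\|k^*\|_p\lesssim\|k\|_p,\qquad H_k\lesssim d^2k^*,\qquad|\nabla H_k|^2\lesssim H_k\,k^*\quad\text{a.e.}
\]
The constants do not depend on $D$ or $x_0$.
\end{lemma}
\begin{proof}
Let $\gamma=1/(2p)$ and let $M$ be the centered maximal operator of the measure $W=\varphi d^{-1/2}\chi_D\,dx$. By Besicovitch's theorem its norm on $L^p(W)$ is at most $C(N,p)$. Hence $k^*=d^{-\gamma}M(kd^\gamma)$ satisfies $k^*\ge k$ a.e.\ and $\|k^*\|_p\lesssim\|k\|_p$.

Fix $x$, and let $d,\delta,\varphi,k^*$ without argument denote values at $x$. Then
\[
I(r):=\int_{D\cap B_r(x)}k(z)\varphi(z)\,dz\le k^*d^\gamma(d+r)^{1/2-\gamma}\,W(B_r(x)).
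\]
By \eqref{phi}, $W(B_r(x))\lesssim t_0r^N(r+\delta)d^{-N-1/2}$ if $r\le d/2$. If $r>d/2$, then $W(B_r(x))\lesssim t_0r^{1/2}$, because $\delta(z)\le d(z)$. Therefore
\begin{equation}\label{I}
\frac{\delta\,r^{1-N}I(r)}{\varphi}\lesssim
\begin{cases}k^*\,r(r+\delta),&r\le d/2,\\ k^*\,d^2(d/r)^{N-2+\gamma},&r>d/2.\end{cases}
\end{equation}
By \eqref{green}, the left side controls the contribution of the shell $r/2<|z-x|\le r$ to $H_k(x)$. Summing over dyadic $r$ gives $H_k\lesssim d^2k^*$.

Next we claim that
\begin{equation}\label{gradK}
|\nabla_x\K(x,z)|\lesssim\K(x,z)/\ell,\qquad\ell=\min\{|x-z|,d\}.
\end{equation}
If $\ell\le C\delta$, this follows from \eqref{phi} and the interior gradient estimate for $G(\cdot,z)$. If $\ell>C\delta$ with $C$ large, then $B_{\ell/5}(x)$ contains neither $z$ nor any point of $B$, and \eqref{bhp} applies to $G(\cdot,z)$ and $\varphi$.

For $r=|x-z|\le d$ we deduce that
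\[
|\nabla_x\K(x,z)|\lesssim\frac{\delta\,r^{1-N}}{r+\delta}\,\frac{\varphi(z)}{\varphi};
\]
when $r\le\delta$, use \eqref{green} and \eqref{phi} directly. Let $R\le d/2$. Applying this bound and \eqref{I} on the dyadic shells in $B_R(x)$, and \eqref{gradK} outside that ball, we obtain
\[
|\nabla H_k|\lesssim Rk^*+H_k/R .
\]
By the bound for $H_k$ we may choose $R=c(H_k/k^*)^{1/2}$ with a small constant $c$.
\end{proof}

Put $Lh=\Delta h+2\nabla\varphi\cdot\nabla h/\varphi$, so that $\Delta(\varphi h)=\varphi Lh-\theta h$. Fix a smooth nondecreasing function $T$, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Since $LH_k=-k+\theta H_k/\varphi$, the lemma and \eqref{phi} give, for $k\ge0$,
\begin{equation}\label{trunc}
|LH_k|\lesssim k^*,\qquad|L(T(H_k))|+|\nabla(T(H_k))|^2\lesssim k^* .
\end{equation}
We also note that, if $0\le h\le1$,
\begin{equation}\label{power}
|L(h^{2p})|\lesssim h^{2p-2}\big(|Lh|+|\nabla h|^2\big),\qquad (2p-2)q=2p .
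\end{equation}

\subsection{Capacity and thin sets}
From now on, except in Lemma~\ref{minorant}, $D=\Omega$, the point $x_0$ is fixed, and constants may depend on it. Thus $\varphi\approx\rho$ and $m\approx1$.

The Bessel capacity is equivalent to the Poisson capacity (see \cite{MV2} and \cite[Appendix B]{Dy}, together with the duality theorem of \cite[Sec.~2.5]{AH}):
\begin{equation}\label{cap}
\Cp(E)\approx\inf\{\|k\|_p^p:k\ge0,\ H_k\ge1\text{ on }E\},\qquad E\subset\Sigma .
\end{equation}
Let $0\le k\in L^p_\varphi$. On $\Sigma$ the function $H_k$ is lower semicontinuous, and $\Cp\{H_k>s\}\lesssim s^{-p}\|k\|_p^p$. Approximating $k$ by bounded functions, we see that $H_k$ is quasicontinuous and finite q.e.

Put
\[
\Lambda(r)=\int_r^{2\operatorname{diam}\Omega}s^{N-(N-1)q}\,ds .
\]
Since $q\ge q_c$, $\Lambda(r)\to\infty$ as $r\to0$. A set $E$ is \emph{thin} at $\xi$ if
\[
\int_0\Cp(E\cap B_r(\xi))^{q-1}|\Lambda'(r)|\,dr<\infty,
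\]
and a set containing $\xi$ is a $q$-neighborhood of $\xi$ when its complement is thin at $\xi$. Choose $\kappa>1$ with $\Lambda(r/2)\le\kappa\Lambda(r)$ for small $r$. For large $j$ define $r_j$ by $\Lambda(r_j)=\kappa^j$. Then $r_{j+1}\le r_j/2$, and $E$ is thin at $\xi$ if and only if
\begin{equation}\label{thin}
\sum_j\kappa^j\Cp(E\cap B_{r_j}(\xi))^{q-1}<\infty .
\end{equation}

We use the following facts from \cite[Ch.~2 and Secs.~6.3--6.5]{AH}.
\begin{itemize}
\item Every family of $q$-open sets has a countable subfamily with the same union, up to a null set (the quasi-Lindel\"of property).
\item A quasicontinuous function is $q$-continuous q.e.
\item Points are null. A Borel set that is not null carries a nonzero measure of $\M$.
\item The points of $E$ at which $E$ is thin form a null set (the Kellogg property).
\end{itemize}
The set of all points at which $E$ is thin is Borel. By the last fact, every $q$-open set therefore lies between two Borel $q$-open sets that differ by a null set. So its measure is unambiguous, both for diffuse and for $q$-perfect measures.

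\begin{lemma}\label{density}
If a finite measure $\mu\ge0$ is concentrated on a $q$-open set $Q$, then $\int_{\Sigma_\beta(\Sigma\setminus Q)}\PP[\mu]\,dS\to0$ as $\beta\to0$.
\end{lemma}
\begin{proof}
Let $E=\Sigma\setminus Q$, $y\in Q$ and $f=\chi_{\Sigma\cap B_r(y)}$. We have $\PP[f](z)\lesssim r^{N-1}(r+|z-y|)^{1-N}$, so $\|\PP[f]\|_q\lesssim r^{N-1}\Lambda(r)^{1/q}$. If $k\ge0$ and $H_k\ge1$ on $E\cap B_r(y)$, then
\[
\omega(E\cap B_r(y))\le\int fH_k\,d\omega=\int\PP[f]\,k\varphi\,dx\lesssim r^{N-1}\Lambda(r)^{1/q}\|k\|_p .
\]
By \eqref{cap} and \eqref{thin}, $E$ has Lebesgue density zero at $y$. Hence, by \eqref{green}, the uniformly bounded integrals $\int_{\Sigma_\beta(E)}P(x,y)\,dS_x$ tend to zero. Now integrate with respect to $\mu$.
\end{proof}

\subsection{Cut-off functions}
Let $\T$ be the set of bounded $h\in W^{2,p}_{loc}(\Omega)$ with $|Lh|+|\nabla h|^2\in L^p_\varphi$. It is an algebra and is stable under composition with $C^2$ functions. By \eqref{trunc}, it contains $T(H_k)$ for $0\le k\in L^p_\varphi$. A \emph{cut-off function} is an $h\in\T$ with $0\le h\le1$.

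Let $h\in\T$ and $k=-\Delta(\varphi h)/\varphi\in L^p_\varphi$. The harmonic function $\varphi h-\GG[k\varphi]$ is dominated in absolute value by a Green potential. Hence it vanishes, and $h=H_k$ in $\Omega$. We call $\eta=H_k|_\Sigma$ the \emph{boundary function} of $h$. It is quasicontinuous, and we allow it to be modified on null sets.

\begin{lemma}\label{bv}
{\rm(i)} Let $k\in L^p_\varphi$, $y\in\Sigma$ and $H_{|k|}(y)<\infty$. Then the mean of $|H_k-H_k(y)|$ over $B_{t/2}(y+t\mathbf n(y))$ tends to zero as $t\to0$. Consequently, passing to boundary functions commutes, q.e., with products and compositions.

{\rm(ii)} If $h\in\T$ has boundary function $\eta$, then
\begin{equation}\label{hardy}
\int_0^{\beta_0}\!\!\int_\Sigma t^{1-2p}|h(t,y)-\eta(y)|^{2p}\,dS\,dt<\infty .
\end{equation}
\end{lemma}
\begin{proof}
(i) The mean of $\K(\cdot,z)$ over the ball is $\lesssim\rho(z)^2|z-y|^{-N}\approx\K(y,z)$. Indeed, if $z\notin B_{3t/4}(y+t\mathbf n(y))$, then \eqref{green} gives this bound pointwise. Otherwise the mean is $\lesssim t^{2-N}\approx\K(y,z)$. Since $\K(x,z)\to\K(y,z)$ as $x\to y$, dominated convergence applies.

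(ii) We have $\int|\nabla h|^{2p}\rho\,dx<\infty$ and $2p>2$. So $h(t,\cdot)$ converges in $L^{2p}(\Sigma)$ as $t\to0$, and by (i) the limit is $\eta$. Then \eqref{hardy} is Hardy's inequality on the normal segments.
\end{proof}

\begin{lemma}\label{cutoff}
Let $Q$ be $q$-open and $\xi\in Q$. There are a compact $q$-neighborhood $K\subset Q$ of $\xi$ and a cut-off function whose boundary function equals $1$ on $K$ and $0$ outside $Q$.
\end{lemma}
\begin{proof}
Balls without a specified center are centered at $\xi$. Put
\[
E=\Sigma\setminus Q,\qquad E_j=E\cap(B_{r_j}\setminus B_{r_{j+1}}),\qquad c_j=\Cp(E\cap B_{r_j})+\kappa^{-2j(p-1)} .
\]
Then $\sum\kappa^jc_j^{q-1}<\infty$, and in particular $\sum c_j<\infty$. By \eqref{cap} choose $k_j'\ge0$ with $H_{k_j'}\ge1$ on $E_j$ and $\|k_j'\|_p^p\lesssim c_j$. Let $k_j$ be the restriction of $k'_j$ to $\{\dist(\cdot,E_j)<r_{j+1}/4\}$.

Since $\K(x,z)\lesssim|x-z|^{1-N}\varphi(z)$, H\"older's inequality gives, for $x\in\bar\Omega$,
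\[
\int_{|z-x|\ge\max\{r_{j+1}/4,\,\rho(z)\}}\K(x,z)k_j'(z)\,dz\lesssim c_j^{1/p}\Lambda(r_{j+1}/4)^{1/q}\lesssim(\kappa^jc_j^{q-1})^{1/q} .
\]
The left side is therefore at most $1/4$ for $j\ge J$, say. For these $j$ we get $H_{k_j}\ge1/2$ on $E_j$, and $H_{k_j}\le1/4$ outside the annulus
\[
A_j=\{r_{j+1}/2<|x-\xi|<2r_j\}.
\]

To handle the rest of $E$, let $k_0=C_0\varepsilon^{-2}\chi_{\{\rho<\varepsilon\}\setminus B_{r_J/2}}$ with $\varepsilon<r_J/4$. By \eqref{green}, $H_{k_0}\gtrsim C_0$ on $\Sigma\setminus B_{r_J}$, and $H_{k_0}\lesssim C_0\varepsilon r_J^{-N}$ on $\Sigma\cap\bar B_{r_J/4}$. Choose $C_0$, and then $\varepsilon$, so that $H_{k_0}\ge1/2$ on the first set and $H_{k_0}\le1/4$ on the second. Define
\[
h=1-T\Big(T(H_{k_0})+\sum_{j\ge J}T(H_{k_j})\Big).
\]
No point lies in more than three annuli $A_j$, and $\sum c_j<\infty$. So \eqref{trunc} shows that $h$ is a cut-off function. By Lemma~\ref{bv}, its boundary function is given q.e.\ by the same formula. It equals $0$ on $E$, and it equals $1$ on
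\[
K=(\Sigma\cap\bar B_{r_J/4})\setminus\bigcup_{j\ge J}O_j,\qquad O_j=\{y\in\Sigma:H_{k_j}(y)>1/4\}.
\]
The sets $O_j$ are open and $E_j\subset O_j\subset A_j$. Hence $K$ is compact and $\xi\in K\subset Q$.

Finally, $\Cp(O_j)\lesssim c_j$, and $O_j$ meets $B_{r_i}$ only if $j\ge i-1$. Since
\[
\sum_i\kappa^i\Big(\sum_{j\ge i-1}c_j\Big)^{q-1}\lesssim\sum_i\kappa^i\sum_{j\ge i-1}\kappa^{(j-i)/2}c_j^{q-1}\lesssim\sum_j\kappa^jc_j^{q-1}<\infty,
\]
the set $\bigcup O_j$ is thin at $\xi$.
\end{proof}

\section{$\sigma$-moderate solutions}
We recall the standard tools; see \cite{MV5}. In any domain, positive solutions satisfy the Keller--Osserman estimate and hence Harnack's inequality:
\begin{equation}\label{KO}
u\le C\rho^{2-2p},\qquad u(z)\le Cu(x)\ \text{ if }|z-x|\le\rho(x)/2,
\end{equation}
with $C=C(N,q)$. In particular the set of positive solutions is compact for locally uniform convergence.

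Sums and minima of positive supersolutions are supersolutions. If $s\ge0$ is a continuous supersolution, the solutions in $\Omega'_\beta$ with boundary data $s$ decrease, as $\beta\downarrow0$, to the largest solution below $s$. We denote it by $[s]^\dag$.

By \cite{MV2}, the map $\mu\mapsto u_\mu$ is an order isomorphism of $\M$ onto the set of moderate solutions, and
\begin{equation}\label{mod}
u_\mu\in L^q_\varphi,\qquad u_\mu+\GG[u_\mu^q]=\PP[\mu],\qquad u_\mu\le u_{\mu+\mu'}\le u_\mu+u_{\mu'} .
\end{equation}
The measures $u_\mu\,dS$ on $\Sigma_\beta$ converge weakly to $\mu$. By \eqref{mod}, $u_{\mu_j}\uparrow u_\mu$ whenever $\mu_j\uparrow\mu\in\M$.

\begin{lemma}\label{minorant}
There is $c=c(\Omega,q)>0$ such that, for every positive solution $u$ and every $x_0\in\Omega$, some moderate solution $w\le u$ satisfies $w(x_0)\ge c\,u(x_0)$.
\end{lemma}
\begin{proof}
Let $D=\Omega'_\beta\ni x_0$, with the notation and the uniform constants of \S\ref{grad}. Choose $f$ to maximize
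\[
\int_{\partial D}f\,d\omega-\int_D\PP[f]^q\varphi\,dx\qquad\text{over }\{f\in L^\infty(\partial D):0\le f\le u\}.
\]
This is possible because the functional is weak* continuous and the set is weak* compact. Put
\[
k=q\,\PP[f]^{q-1},\qquad H=H_k,\qquad A=\int f\,d\omega=\PP[f](x_0).
\]
By maximality, $\int(f'-f)(1-H)\,d\omega\le0$ for every admissible $f'$. It follows that $f=u$ a.e.\ on $\{H<1\}$. Taking $f'=0$, we also get
\begin{equation}\label{energy}
q\int\PP[f]^q\varphi\,dx=\int fH\,d\omega\le A,\qquad\text{so that}\quad\|k^*\|_p^p\lesssim\|k\|_p^p\lesssim A .
\end{equation}

We first show that $u(x_0)\lesssim A$. Let $h=1-T(H)$. The function $\varphi h^{2p}$ vanishes on $\partial D$ and has bounded Laplacian, so Green's formula gives
\[
\int uh^{2p}\theta\,dx+\int u^qh^{2p}\varphi\,dx=\int_{\partial D}uh^{2p}\,d\omega+\int u\,L(h^{2p})\,\varphi\,dx .
\]
The boundary term is at most $A$, because $f=u$ wherever $h\ne0$. By \eqref{trunc}, \eqref{power} and Young's inequality, the last term is at most $\int u^qh^{2p}\varphi\,dx+C\|k^*\|_p^p$. Hence $\int uh^{2p}\theta\,dx\lesssim A$.

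Next, $1-h^{2p}\le(4H)^p$. So \eqref{KO}, Lemma~\ref{hedberg} and \eqref{phi} give
\[
u(1-h^{2p})\theta\lesssim t_0^{2-2p}(t_0^2k^*)^p\theta\lesssim(k^*)^p\varphi .
\]
As $u$ is subharmonic, we conclude that $u(x_0)\le\int u\theta\,dx\lesssim A$.

Now let $w_\beta$ be the solution in $D$ with boundary data $f$. Then $w_\beta\le\min\{u,\PP[f]\}$. By Harnack's inequality and \eqref{energy},
\[
w_\beta(x_0)\gtrsim\int w_\beta\theta\,dx=A-\int w_\beta^q\varphi\,dx\ge A/p .
\]
Thus $w_\beta(x_0)\approx\PP[f](x_0)\approx u(x_0)$, uniformly in $\beta$. Along a sequence $\beta\to0$, the functions $w_\beta$ converge to a solution $w\le u$, and the functions $\PP[f]$ converge to a harmonic majorant of $w$.
\end{proof}

\begin{theorem}\label{sigma}
Every positive solution $u$ is $\sigma$-moderate.
\end{theorem}
\begin{proof}
Let $w_1,w_2,\dots$ be given by the lemma at the points of a dense sequence, and put $v_n=[\min\{u,w_1+\dots+w_n\}]^\dag$. These solutions are moderate and increase to a solution $v$ with $cu\le v\le u$.

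Let $z$ be the solution in $\Omega'_\beta$ whose boundary data is the supersolution $\min\{u,v_n/c\}$. Then $z\ge v_n$. The differences $u-z$ and $v-v_n$ satisfy
\[
\Delta(u-z)=V_1(u-z),\qquad\Delta(v-v_n)=V_2(v-v_n),
\]
where $V_1,V_2$ are difference quotients of $s\mapsto s^q$. Since $u\ge v$ and $z\ge v_n$, convexity gives $V_1\ge V_2\ge0$. On $\Sigma_\beta$ we have $u-z=(u-v_n/c)_+\le(v-v_n)/c$. By the maximum principle, $u-z\le(v-v_n)/c$ in $\Omega'_\beta$. Letting $\beta\to0$,
\[
0\le u-[\min\{u,v_n/c\}]^\dag\le(v-v_n)/c .
\]
The solutions in brackets are moderate and increase with $n$. Therefore they increase to $u$.
\end{proof}

\begin{definition}
An upward directed family $\J\subset\M$ \emph{generates} $u$ if $u=\sup_{\mu\in\J}u_\mu$. Its \emph{envelope} is the diffuse measure $\lambda(E)=\sup_{\mu\in\J}\mu(E)$.
\end{definition}

By compactness and separability, every nonempty directed family generates a solution. Given a Borel function $g\ge0$ on $\Sigma$, there is an increasing sequence $\mu_j\in\J$ with $u_{\mu_j}\uparrow u$ and $\int g\,d\mu_j\uparrow\int g\,d\lambda$. Conversely, every positive solution $u$ is generated by
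\[
\J(u)=\{\mu\in\M:u_\mu\le u\}.
\]
Indeed, this family is directed, as one sees from $[\min\{u,u_\mu+u_{\mu'}\}]^\dag$, and Theorem~\ref{sigma} applies.

\section{Localization}
Throughout this section $\J$ generates $u$ and has envelope $\lambda$.

\begin{lemma}\label{local}
Let $h$ be a cut-off function with boundary function $\eta$, and let $\zeta=\varphi h^{2p}$. The integrals
\[
\int_\Sigma\eta^{2p}\,d\lambda,\qquad\int_\Omega u^q\zeta\,dx,\qquad\int_0^{\beta_0}\!\!\int_\Sigma u(t,y)^q\eta(y)^{2p}\,t\,dS\,dt
\]
are all finite or all infinite. When they are finite,
\begin{equation}\label{formula}
\int_\Sigma\eta^{2p}m\,d\lambda=\int_\Omega(u^q\zeta-u\Delta\zeta)\,dx .
\end{equation}
\end{lemma}
\begin{proof}
If $\mu\in\M$ and $h_1=H_k\in\T$ has boundary function $\eta_1$, then
\begin{equation}\label{formula0}
\int_\Sigma\eta_1m\,d\mu=\int_\Omega\big(u_\mu^q\varphi h_1-u_\mu\Delta(\varphi h_1)\big)\,dx .
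\end{equation}
When $H_{|k|}$ is bounded $\mu$-a.e., this follows by multiplying the identity in \eqref{mod} by $k\varphi$ and using Fubini's theorem. In general, restrict $\mu$ to $\{H_{|k|}\le j\}$ and let $j\to\infty$.

Take $h_1=h^{2p}$. By \eqref{power} and H\"older's inequality, $\int u_\mu|\Delta\zeta|\,dx\le C_h(\int u_\mu^q\zeta\,dx)^{1/q}$, and likewise for $u$. So \eqref{formula0} shows that $\int\eta^{2p}d\mu$ is bounded on $\J$ if and only if $\int u_\mu^q\zeta\,dx$ is. In that case \eqref{formula} follows by dominated convergence along an increasing sequence in $\J$.

The last two integrals are finite together by \eqref{hardy}, because $u(t,y)^qt\lesssim t^{1-2p}$.
\end{proof}

\begin{lemma}\label{vanish}
If moreover $\eta=0$ $\lambda$-a.e., then $\int_\Sigma u(\beta,y)\eta(y)^{2p}\,dS\to0$ as $\beta\to0$.
\end{lemma}
\begin{proof}
Put
\[
\psi(s)=s(1+s^2)^{-1/2},\qquad e=(1+\varphi^2/\beta^2)^{-1/4}\in\T,\qquad b=h^{2p}.
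\]
Then $\psi'>0$, $\psi''<0$ for $s>0$, and $\varphi e^2=\beta\psi(\varphi/\beta)$. Hence
\[
\varphi L(e^2)\le\beta^{-1}\psi''(\varphi/\beta)|\nabla\varphi|^2+\theta e^2 .
\]
We also have
\[
Le=\frac{L(e^2)}{2e}-\frac{|\nabla e|^2}{e},\qquad
2\nabla e\cdot\nabla b\le b\frac{|\nabla e|^2}{e}+4p^2e\,h^{2p-2}|\nabla h|^2 .
\]
Inserting these in $\Delta(\varphi eb)=\varphi(bLe+2\nabla e\cdot\nabla b+eLb)-\theta eb$ and using $e\le1$, we get
\[
\Delta(\varphi eb)\le\frac1{2\beta}\psi''(\varphi/\beta)|\nabla\varphi|^2h^{2p}+C\varphi e\,h^{2p-2}\big(|Lh|+|\nabla h|^2\big).
\]
For $\mu\in\J$, formula \eqref{formula0} gives $\int u_\mu\Delta(\varphi eb)\,dx\ge0$. For small $\beta$ we have $\varphi/\beta\approx1\approx|\nabla\varphi|$ in the layer $\{\beta<\rho<2\beta\}$. Therefore, letting $u_\mu\uparrow u$,
\[
\frac1\beta\int_{\beta<\rho<2\beta}uh^{2p}\,dx\lesssim\int_\Omega e\,u\,h^{2p-2}\big(|Lh|+|\nabla h|^2\big)\varphi\,dx .
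\]
Without the factor $e$, the last integrand is integrable, by Lemma~\ref{local} and H\"older's inequality. Since $e\to0$ pointwise, both sides tend to zero.

Finally, both parts of \eqref{KO} give
\[
\int_\Sigma u(\beta,y)\eta^{2p}\,dS\lesssim\frac1\beta\int_{\beta<\rho<2\beta}uh^{2p}\,dx+\int_\beta^{2\beta}\!\!\int_\Sigma t^{1-2p}|h-\eta|^{2p}\,dS\,dt,
\]
and the last term tends to zero by \eqref{hardy}.
\end{proof}

\begin{proposition}\label{L1}
Let $Q$ be $q$-open, $\lambda(Q)<\infty$ and $\xi\in Q$. There is a $q$-open set $Q'\ni\xi$ such that $\widetilde{Q'}\subset Q$ and
\begin{equation}\label{conv}
\int_{\Sigma_\beta}\big|u\chi_{\Sigma_\beta(Q')}-u_{\lambda\chi_{Q'}}\big|\,dS\to0\quad\text{as }\beta\to0 .
\end{equation}
\end{proposition}
\begin{proof}
Take $K$ and $\eta$ from Lemma~\ref{cutoff}. Applying that lemma again, to $K^\diamond$, we obtain a boundary function $\eta_1$ that vanishes outside $K^\diamond$ and equals $1$ on a $q$-neighborhood of $\xi$. Choose $s\in(0,1)$ with $\lambda\{\eta_1=s\}=0$, and put $Q'=\{\eta_1>s\}^\diamond$. Then $\xi\in Q'\subset\widetilde{Q'}\subset K$. Since $\eta_1$ is $q$-continuous q.e., $\lambda(\widetilde{Q'}\setminus Q')=0$.

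Let $u'$ be the solution generated by $\{\mu\chi_{\Sigma\setminus Q}:\mu\in\J\}$. The finite measure $\lambda\chi_{Q'}$ is an increasing limit of measures $\mu_j\chi_{Q'}$ with $\mu_j\in\J$. Together with \eqref{mod}, this gives
\[
0\le u-u_{\lambda\chi_{Q'}}\le\PP[\lambda\chi_{Q\setminus\widetilde{Q'}}]+u' .
\]
The integrals of the two terms on the right over $\Sigma_\beta(Q')$ tend to zero, by Lemmas~\ref{density} and~\ref{vanish} respectively. The integral of $u_{\lambda\chi_{Q'}}$ over $\Sigma_\beta(\Sigma\setminus Q')$ tends to zero by Lemma~\ref{density}.
\end{proof}

\section{The precise boundary trace}
\subsection{$q$-perfect measures}
\begin{lemma}\label{perfect}
If $\lambda$ is diffuse, then $\bar\lambda$ is a $q$-perfect measure and $\lambda\le\bar\lambda$. Equality holds on $q$-open sets, and on Borel subsets of $q$-open sets of finite measure.
\end{lemma}
\begin{proof}
The set function \eqref{reg} is an outer measure, and it is additive on sets at positive distance from each other. Hence it is a Borel measure. It clearly dominates $\lambda$ and agrees with it on $q$-open sets. Removing a null set from a $q$-open set leaves a $q$-open set, so $\bar\lambda$ is $q$-perfect. If $\lambda(Q)<\infty$, the last assertion follows from the ordinary outer regularity of $\lambda\chi_Q$.
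\end{proof}

\begin{lemma}\label{indep}
If $\J$ generates $u$ and has envelope $\lambda$, then $\nu_u:=\bar\lambda$ depends only on $u$.
\end{lemma}
\begin{proof}
Let $Q$ be $q$-open. By Lemma~\ref{cutoff} and the quasi-Lindel\"of property, there are cut-off functions $h_i$ whose boundary functions $\eta_i$ vanish outside $Q$, and such that the sets $\{\eta_i=1\}$ cover $Q$ up to a null set. The boundary functions of $1-\prod_{i\le j}(1-h_i)$ increase q.e.\ to $\chi_Q$. By Lemma~\ref{local}, $\int_Qm\,d\lambda$ depends only on $u$.

If this integral is infinite, so is $\lambda(Q)$. If it is finite, we apply the same fact to $Q\cap O$ for all open sets $O$, and find that $u$ determines the measure $\lambda\chi_Q$.
\end{proof}

\begin{proposition}\label{compare}
For every positive solution $u$,
\[
\J(u)=\{\tau\in\M:\tau\le\nu_u\}.
\]
Consequently, $u_1\le u_2$ if and only if $\nu_{u_1}\le\nu_{u_2}$.
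\end{proposition}
\begin{proof}
Let $\lambda$ be the envelope of $\J(u)$. Every member of $\J(u)$ is at most $\lambda\le\nu_u$. Conversely, let $\tau\in\M$ and $\tau\le\nu_u$. We must show that $w=(u_\tau-u)_+$ vanishes.

Put $V=qu^{q-1}$. Let $g$ be the increasing limit, as $\beta\downarrow0$, of the solutions of $(-\Delta+V)g_\beta=\theta$ in $\Omega'_\beta$ with zero boundary data. Then $g=\varphi-\GG[Vg]$. For continuous functions $z,f\ge0$, the maximum principle in $\Omega'_\beta$ gives
\begin{equation}\label{super}
(-\Delta+V)z\ge f\quad\Longrightarrow\quad\int fg\,dx\le\int z\theta\,dx .
\end{equation}
Taking $z=u$ and $f=(q-1)u^q$, we get $\int u^qg\,dx<\infty$.

Let $h=g/\varphi$ and $k=Vh$. Then $h=1-H_k\in[0,1]$ and $\|k\|_p^p\le q^p\int u^qg\,dx<\infty$. By Lemma~\ref{hedberg} and \eqref{trunc}, $h$ is a cut-off function, with boundary function $\eta=1-H_k$. Since $\varphi h^{2p}\le g$, Lemma~\ref{local} gives $\int\eta^{2p}\,d\lambda<\infty$.

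Thus each set $\{\eta>s\}$, $s>0$, coincides up to a null set with a $q$-open set of finite $\lambda$-measure. By Lemma~\ref{perfect}, $\tau\le\lambda$ on $\{\eta>0\}$. Choose an increasing sequence $\mu_j\in\J(u)$ with $\int\eta^{2p}d\mu_j\to\int\eta^{2p}d\lambda$. Then $\mu_j\uparrow\lambda$ on $\{\eta>0\}$, so the measures $\tau_j=(\tau-\mu_j)_+$ decrease to zero on this set.

By \eqref{mod}, $w\le\PP[\tau_j]$. By Kato's inequality and convexity, $\Delta w\ge Vw$. Hence \eqref{super} applies to $z=\PP[\tau_j]-w$ and $f=V\PP[\tau_j]$, and yields
\[
\int w\theta\,dx\le\int\PP[\tau_j]\,(\theta-k\varphi)\,dx=\int_\Sigma\eta\,m\,d\tau_j\longrightarrow0 .
\]
Therefore $w(x_0)=0$. As $x_0$ can be chosen arbitrarily, $w\equiv0$.

The last assertion follows because $\J(u)$ generates $u$ and determines $\nu_u$, both in a monotone way.
\end{proof}

\subsection{Behavior of the solution at the boundary}
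\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
Let $\lambda$ be the envelope of $\J(u)$, and let $R$ be the union of the $q$-open sets of finite $\lambda$-measure.

Let $\xi\notin R$ and let $Q\ni\xi$ be $q$-open. For $\mu\in\J(u)$, Lemma~\ref{density} gives
\[
\int_{\Sigma_\beta(Q)}u\,dS\ge\int_{\Sigma_\beta(Q)}u_{\mu\chi_Q}\,dS\longrightarrow\mu(Q).
\]
Since $\lambda(Q)=\infty$, alternative (a) holds. With $K,\eta$ as in Lemma~\ref{cutoff}, we have $\int\eta^{2p}d\lambda\ge\lambda(K^\diamond)=\infty$. Hence $\int_{\Omega(Q)}u^q\rho\,dx=\infty$ by Lemma~\ref{local}.

Now let $\xi\in Q$, with $Q$ $q$-open and $\lambda(Q)<\infty$. The same two lemmas give $\int_{\Omega(K^\diamond)}u^q\rho\,dx<\infty$. With $Q'$ as in Proposition~\ref{L1}, \eqref{conv} shows that $\int_{\Sigma_\beta(Q')}u\,dS\to\lambda(Q')$. This proves Theorem~\ref{A}, and also that $\Reg(u)=R$.

The function $|u_\beta^{Q'}-u_{\lambda\chi_{Q'}}|$ is subharmonic in $\Omega'_\beta$. So \eqref{conv} also shows that $u_\beta^{Q'}\to u_{\lambda\chi_{Q'}}$ locally uniformly. Since $\widetilde{Q'}\subset Q\subset R$, the measure $\mu_\Reg=\lambda\chi_R$ has the property required in Theorem~\ref{B}. The assertions about $\bar\mu_\Reg$ follow from Lemma~\ref{perfect}.

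For uniqueness, let $Q$ be any $q$-open set such that $u^Q_\beta$ converges to a moderate solution $w$. Since $w\le u$, we have $\tr w\le\lambda$. For $\mu\in\J(u)$, Lemma~\ref{density} gives $u_\beta^Q\ge(u_{\mu\chi_Q})^Q_\beta\to u_{\mu\chi_Q}$, so that $\tr w\ge\mu\chi_Q$. Hence $(\tr w)\chi_Q=\lambda\chi_Q$. By the quasi-Lindel\"of property, this determines $\mu_\Reg$.
\end{proof}

Since $R$ is $q$-open, $\bar\mu_\Reg=\bar\lambda$ on subsets of $R$. Also $\bar\lambda(E)=\infty$ if $E\not\subset R$. We have therefore identified the precise trace:
\begin{equation}\label{trace}
\tr u=\nu_u .
\end{equation}

\subsection{The boundary value problem}
\begin{proof}[Proof of Theorems~\ref{C} and~\ref{D}]
By \eqref{trace} and Lemma~\ref{perfect}, every trace is $q$-perfect. Proposition~\ref{compare} gives comparison and uniqueness, and Theorem~\ref{sigma} gives $\sigma$-moderateness. It remains to construct a solution with a given $q$-perfect trace $\nu$ and to verify the formula.

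\smallskip\noindent\emph{Existence.}
By outer regularity, $\nu(E)=\infty$ whenever $E$ meets $F$. If $Q\in\mathcal F_\nu$ and $A$ is a null Borel set, then $\nu(Q\cap A)=\nu(Q)-\nu(Q\setminus A)=0$. Thus $\nu\chi_Q\in\M$.

Let $u$ be the solution generated by $\{\tau\in\M:\tau\le\nu\}$, and let $\lambda\le\nu$ be the envelope of this family. We claim that $\lambda(Q)=\nu(Q)$ for every $q$-open $Q$.

If $Q\cap F$ is not null, it carries a nonzero measure of $\M$. All multiples of this measure are at most $\nu$, so $\lambda(Q)=\infty$. If $Q\cap F$ is null, then $Q$ is, up to a null set, an increasing union of subsets $Q_j\in\mathcal F_\nu$. As $\nu$ is $q$-perfect, $\nu(Q)=\lim\nu(Q_j)\le\lambda(Q)$.

This proves the claim. By outer regularity, Lemma~\ref{indep} and \eqref{trace}, we get $\tr u=\bar\lambda=\nu$.

\smallskip\noindent\emph{The formula $u=v\oplus U_F$.}
First, $U_F$ is generated by the measures of $\M$ concentrated on $F$. Indeed, if a solution $w$ vanishes continuously outside a compact set $K\subset F$, every member of $\J(w)$ is concentrated on $K$. Conversely, a measure $\tau\in\M$ concentrated on $F$ is an increasing limit of its restrictions to compact sets $K\subset F$, and $u_{\tau\chi_K}\le\PP[\tau\chi_K]$ vanishes continuously outside $K$.

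Let $\tau\in\M$ and $\tau\le\nu$. Then $\tau\chi_{\Sigma\setminus F}$ is an increasing limit of measures $\tau\chi_{Q_j}$ with $Q_j\in\mathcal F_\nu$. So $u_\tau\le v+U_F$ by \eqref{mod}, and therefore $u\le v\oplus U_F$.

Conversely, let $\tau\in\J(v\oplus U_F)$ and $\xi\notin F$. Proposition~\ref{L1}, applied to $U_F$, gives a $q$-open set $Q'\ni\xi$ with $\int_{\Sigma_\beta(Q')}U_F\,dS\to0$. The subharmonic function $(u_{\tau\chi_{Q'}}-v)_+$ is dominated both by $U_F$ and by $\PP[\tau\chi_{Q'}]$. With Lemma~\ref{density}, this shows that its integral over $\Sigma_\beta$ tends to zero. Hence it vanishes identically.

Thus $u_{\tau\chi_{Q'}}\le v\le u$, and so $\tau\chi_{Q'}\le\nu$. By the quasi-Lindel\"of property, $\tau\le\nu$ on $\Sigma\setminus F$. On sets meeting $F$ this inequality is trivial. Hence $u_\tau\le u$, and Theorem~\ref{sigma} yields $v\oplus U_F\le u$.
\end{proof}

\noindent\textit{Remark.} In \cite[Sec.~5]{MV4} the trace is also described through the solutions $[u]_E=[\min\{u,U_E\}]^\dag$, for $q$-closed sets $E$. As above, $U_E$ is generated by the measures of $\M$ concentrated on $E$, and by Proposition~\ref{compare} these are all the members of $\J(U_E)$. So $\J([u]_E)$ consists of the members of $\J(u)$ concentrated on $E$. Hence $[u]_E$ is moderate exactly when $\lambda(E)<\infty$, where $\lambda$ is the envelope of $\J(u)$, and its trace is then $\lambda\chi_E$. In view of Lemma~\ref{cutoff}, that description gives the same regular set and the same trace.

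\end{document}
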